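\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\om}{\omega_C}
\newcommand{\lto}{\longrightarrow}
\newcommand{\SU}{\mathcal{SU}_C(2,L)}
\newcommand{\oSU}{\overline{\mathcal{SU}_C(2,L)}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rk}{rk}

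\begin{document}

\title[The extension map on a nodal curve]{Resolving the extension map on an
irreducible nodal curve with one elementary modification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arcara proved that, for a generic line bundle $L$ of degree $3$ or $4$ on an
irreducible nodal curve $C$, three blow-ups with smooth centers resolve the
rational map $\bP(\Ext^1_C(L,\cO_C))\dashrightarrow\oSU$.
We give a short proof, valid for every $L$ of these degrees and in every
characteristic.
The blow-ups serve only to make the ideal of $C$ invertible.
Once it is invertible, a single elementary modification turns the universal
extension into a family of semi-stable sheaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In [Arc03] and [Arc04], Arcara carried over to irreducible nodal curves the
method of Bertram [Ber92], which studies rank-$2$ bundles of determinant $L$
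through extensions of $L$ by $\cO_C$.
On a nodal curve the moduli space $\SU$ of semi-stable bundles need not be
complete, and one works with its closure $\oSU$ in the moduli space of
torsion-free sheaves.
We give a new proof of the main theorem of [Arc04], which is stated there for
generic $L$.

\begin{thm}\label{main}
Let $L$ be any line bundle of degree $3$ or $4$ on an irreducible projective
nodal curve $C$ of arithmetic genus $g\ge2$.
Put $\bP_L=\bP(\Ext^1_C(L,\cO_C))$, and let
$\phi_L\colon\bP_L\dashrightarrow\oSU$ send an extension to its middle term.
Then there are three blow-ups with smooth centers
$$ \bP_{L,3}\overset{\varepsilon_3}{\lto}\bP_{L,2}
\overset{\varepsilon_2}{\lto}\bP_{L,1}\overset{\varepsilon_1}{\lto}\bP_L $$
for which $\phi_L\circ\varepsilon_1\circ\varepsilon_2\circ\varepsilon_3$
extends to a morphism $\phi_{L,3}\colon\bP_{L,3}\to\oSU$.
\end{thm}

The original proof [Arc04, \S\S2--9] modifies the universal extension after
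each of the three blow-ups.
Each time, it determines the extension classes that appear along the
exceptional divisor, in order to see which of them vanish.
We use the same centers, and so obtain the same morphism.
However, we modify only once, we compute no extension class on an exceptional
divisor, and our arguments with sheaves do not distinguish nodes from smooth
points.

There are three steps.
First, the curve $C\subseteq\bP_L$ is the locus of unstable extensions \emph{as
a scheme} (Section \ref{unstable}).
Second, its inverse image $D$ in $\bP_{L,3}$ is a Cartier divisor (Section
\ref{blowups}).
Third, the elementary modification along $D$ has semi-stable fibers (Sections
\ref{definition} and \ref{relation}).
Indeed, an unstable fiber would let us extend the destabilizing quotient from
$D$ to a strictly larger subscheme, and the first step forbids this.
The same argument shows that, for any integral Gorenstein curve, $\phi_L$ is
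resolved by blowing up $C$ itself (Section \ref{applications}).

For a smooth curve, this last statement is contained in [Ber92] and in
Thaddeus' work on stable pairs [Tha94, (3.19), (3.20)].
For a nodal curve, the destabilizing quotient over $C$, which gives one
direction of our first step, is constructed in [Arc04, \S8].
What shortens the proof is the other direction, over non-reduced bases.
The scheme structure on the unstable locus is the one studied in general by
Nitsure [Nit09].
The principle behind the third step is due to Langton [Lan75], over a discrete
valuation ring.
We use it in the form found in Simpson [Sim96] and Heinloth [Hei06], where the
quotient is extended as far as possible before modifying.
Over a base of higher dimension, the closest precedent is the work of Yamada
[Yam07] on sheaves on surfaces, which also blows up a scheme of destabilizing
quotients and then makes an elementary modification.
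Our proof assumes no result from any of these papers.

\medskip
\begin{center}
{\bf Notation}
\end{center}

Schemes are of finite type over an algebraically closed field $k$, points are
closed, and sheaves are coherent.
We put $d=\deg L\in\{3,4\}$, and $\om$ is the dualizing sheaf of $C$, which is
invertible.
For a scheme $S$, we write $\pi\colon S\times C\to S$ for the projection, and
$\cF_s$ for the restriction to $\{s\}\times C$ of a sheaf $\cF$ on $S\times C$.
Pull-backs from the two factors are usually left implicit, and $\boxtimes$ is
the exterior tensor product.

The degree of a sheaf $F$ on $C$ is $\chi(F)-\rk(F)\chi(\cO_C)$.
A torsion-free sheaf of rank $2$ and degree $d$ is semi-stable if all its
subsheaves of rank $1$ have degree $\le d/2$, and unstable otherwise.
The semi-stable ones have a projective moduli space $\cU_C(2,d)$, and an
$S$-flat family $\cF$ of them defines a morphism $S\to\cU_C(2,d)$,
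$s\mapsto[\cF_s]$ (see [New78, Chapter 5] and [Ses82]).
The space $\oSU$ is the closure of $\SU$ in $\cU_C(2,d)$.

We use two standard forms of the local criterion of flatness
[Mat86, Theorems 22.5 and 22.3].
\begin{itemize}
\item[(F1)]
Let $\alpha\colon\cF\to\cG$ be a map of sheaves on $S\times C$, with $\cG$ flat
over $S$.
If every $\alpha_s$ is injective, then $\alpha$ is injective and its cokernel
is flat over $S$.
\item[(F2)]
Let $I$ be a nilpotent ideal of a ring $B$, and let $M$ be a $B$-module.
If $M/IM$ is flat over $B/I$ and $I\otimes_BM\to IM$ is bijective, then $M$ is
flat over $B$.
\end{itemize}

\section{Description of the unstable locus}\label{unstable}

Let $W=H^0(C,L\otimes\om)$.
By Serre duality $\Ext^1_C(L,\cO_C)=W^*$, so a morphism $f\colon S\to\bP_L$ is
the same as an invertible quotient
$$ \delta_f\colon W\otimes\cO_S\lto f^*\cO(1). $$
If $Z\subseteq C$ is a subscheme of length $0$, $1$ or $2$, then
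$L\otimes\cI_Z$ is torsion-free of rank $1$ and positive degree, and therefore
$$ H^1(C,L\otimes\om\otimes\cI_Z)^*=\Hom(L\otimes\cI_Z,\cO_C)=0. $$
Hence $H^1(C,L\otimes\om)=0$, $\dim\bP_L=g+d-2\ge3$, and $L\otimes\om$ is very
ample.
We use it to regard $C$ as a closed subscheme of $\bP_L$.

The identity element of $W\otimes W^*=H^0(\bP_L,\cO(1))\otimes H^1(C,L^{-1})$
defines the universal extension on $\bP_L\times C$.
We denote its pull-back by $f\colon S\to\bP_L$ by
\begin{equation}\label{univ}
0\lto f^*\cO(1)\lto\cE_f\lto L\lto0.
\end{equation}
Its fiber at $s$ is the non-split extension $f(s)$.
If we tensor (\ref{univ}) with $\om$ and apply $\pi_*$, the connecting map
$W\otimes\cO_S\to f^*\cO(1)\otimes H^1(C,\om)=f^*\cO(1)$ is the cup product
with the extension class, which is $\delta_f$.

By a \emph{destabilizing quotient} of $\cE_f$ we mean an $S$-flat quotient
whose fibers have rank $1$ and degree $1$.
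In the next statement it is essential that $S$ may be non-reduced.

\begin{pro}\label{key}
$(a)$ A morphism $f\colon S\to\bP_L$ factors through the closed subscheme $C$
if and only if $\cE_f$ has a destabilizing quotient.

$(b)$ The fibers of a destabilizing quotient are torsion-free.

$(c)$ The extensions parametrized by $\bP_L\setminus C$ are semi-stable.
\end{pro}

The proof rests on two lemmas.

\begin{lem}\label{degrees}
Let $0\to F\to E\to G\to0$ be a non-split extension of torsion-free sheaves of
rank $1$ on $C$, with $\deg E=d$ and $\deg F\le1$.
If $K\subseteq E$ has rank $1$ and degree $>d/2$, then $K\to G$ is injective
and
$$ d-1\le\deg K<\deg G. $$
In particular, if $\deg F=1$, then $E$ is semi-stable.
\end{lem}

\begin{proof}
As $d$ is $3$ or $4$, we have $\deg K\ge d-1\ge2$.
So $K$ is not contained in $F$, and $K\to G$ is non-zero, hence injective.
It is not an isomorphism, because the extension does not split.
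If $\deg F=1$, then $\deg G=d-1$, and no such $K$ exists.
\end{proof}

\begin{lem}\label{lift}
Let $f\colon S\to\bP_L$ and $h\colon S\to C\subseteq\bP_L$ be morphisms, and
let $\cI_h\subseteq\cO_{S\times C}$ be the ideal of the graph of $h$.
The inclusion $L\otimes\cI_h\to L$ lifts to $\cE_f$ if and only if $f=h$.
\end{lem}

\begin{proof}
Put $N=f^*\cO(1)$ and $\cG=L\otimes\om\otimes\cI_h$.
The exact sequence
$$ 0\lto\pi_*\cG\lto W\otimes\cO_S\overset{\delta_h}{\lto}h^*(L\otimes\om)
\lto R^1\pi_*\cG\lto0 $$
gives $\pi_*\cG=\ker\delta_h$ and $R^1\pi_*\cG=0$.
Let $\cH$ be the preimage of $\cG$ in $\cE_f\otimes\om$.
A lift is the same as a splitting of
\begin{equation}\label{H}
0\lto N\boxtimes\om\overset{i}{\lto}\cH\lto\cG\lto0.
\end{equation}
The connecting map $\pi_*\cG\to N$ of (\ref{H}) is the restriction of
$\delta_f$ to $\ker\delta_h$.
Since a surjection of line bundles is an isomorphism, this restriction
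vanishes exactly when $f=h$.
In particular, if (\ref{H}) splits, then $f=h$.

For the converse, recall Serre duality with parameters: for every sheaf $\cF$
on $S\times C$, the functor $R^1\pi_*$ induces a bijection
\begin{equation}\label{duality}
\Hom(\cF,N\boxtimes\om)\lto\Hom(R^1\pi_*\cF,N).
\end{equation}
(One may assume $S$ affine.
Both sides are left exact in $\cF$, and $\cF$ has a presentation by pull-backs
of vector bundles on $C$, for which this is Serre duality on $C$.)
If $f=h$, then $R^1\pi_*(i)\colon N\to R^1\pi_*\cH$ is an isomorphism.
By (\ref{duality}), its inverse comes from a map
$r\colon\cH\to N\boxtimes\om$, and by (\ref{duality}) again $r\circ i$ is the
identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(a) Suppose that $f$ factors through $h\colon S\to C$.
Lemma \ref{lift} gives a lift $L\otimes\cI_h\to\cE_f$.
The graph of $h$ is flat over $S$, so the fiber of $L\otimes\cI_h$ at $s$ is
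the subsheaf $L\otimes\cI_{h(s)}$ of $L$, of degree $d-1$.
The lift is thus injective on every fiber, and by (F1) its cokernel is a
destabilizing quotient.

Conversely, let $\cK$ be the kernel of a destabilizing quotient.
By flatness, $\cK_s$ is a subsheaf of $(\cE_f)_s$ of rank $1$ and degree
$d-1>d/2$.
By Lemma \ref{degrees}, $\cK_s\to L$ is injective, and its cokernel has length
$1$.
By (F1), the map $\cK\to L$ identifies $\cK$ with $L\otimes\cI_Z$, where
$Z\subseteq S\times C$ is a closed subscheme, flat over $S$, with fibers of
length $1$.
Then $Z\to S$ is finite and flat of degree $1$, hence an isomorphism, and $Z$
is the graph of a morphism $h\colon S\to C$.
Since $\cK\subseteq\cE_f$, Lemma \ref{lift} gives $f=h$.

(b), (c) Let $E$ be a non-split extension of $L$ by $\cO_C$.
By Lemma \ref{degrees}, a subsheaf $K\subseteq E$ of rank $1$ and degree $>d/2$
has degree exactly $d-1$.
This applies also to the saturation of $K$, so $E/K$ is torsion-free, which
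proves (b).
It also shows that an unstable $E$ has a quotient of rank $1$ and degree $1$,
so (c) follows from (a) with $S$ a point.
\end{proof}

\section{The three blow-ups}\label{blowups}

Let $\varepsilon_1\colon\bP_{L,1}\to\bP_L$ be the blow-up of the nodes of $C$,
with exceptional divisor $E_1$.
The tangent plane to $C$ at a node $p$ determines a line $L_p$ in the component
of $E_1$ over $p$.
Let $\varepsilon_2\colon\bP_{L,2}\to\bP_{L,1}$ be the blow-up of these disjoint
lines, with exceptional divisor $E_2$.
Let $\varepsilon_3\colon\bP_{L,3}\to\bP_{L,2}$ be the blow-up of the strict
transform $\widetilde C$ of $C$.

\begin{pro}\label{cartier}
The three centers are smooth, and the scheme-theoretic inverse image of $C$ in
$\bP_{L,3}$ is an effective Cartier divisor.
\end{pro}

\begin{proof}
It is enough to show that $\widetilde C$ is smooth and that
\begin{equation}\label{ideal}
\cI_C\cdot\cO_{\bP_{L,2}}=\cO(-\varepsilon_2^*E_1-E_2)\cdot\cI_{\widetilde C}.
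\end{equation}
Both claims are clear away from the nodes.
Over a node $p$ we may use formal coordinates, since blowing up commutes with
flat base change.
Choose coordinates $u,v,z_1,\dots,z_m$ on $\bP_L$ at $p$ in which
$\cI_C=(uv,z_1,\dots,z_m)$.

The chart of $\bP_{L,1}$ where $E_1$ has equation $z_i$ does not meet $L_p$,
and there $\cI_C$ becomes $(z_i)$, the ideal of $E_1$.
By the symmetry between $u$ and $v$, it remains to treat the chart $v=uv'$,
$z_j=uz'_j$.
There $E_1$ has equation $u$, the line $L_p$ has ideal $(u,z'_1,\dots,z'_m)$,
and $\cI_C$ becomes
$$ u\cdot(uv',z'_1,\dots,z'_m). $$
Now blow up $L_p$.
In the chart where $E_2$ has equation $z'_i$, this ideal becomes $(uz'_i)$, the
ideal of $\varepsilon_2^*E_1+E_2$.
In the remaining chart $z'_j=uz''_j$, both $\varepsilon_2^*E_1$ and $E_2$ have
equation $u$, and the ideal becomes
$$ u^2\cdot(v',z''_1,\dots,z''_m). $$
The second factor defines the $u$-axis.
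This is a smooth curve not contained in the exceptional locus, so it is
$\widetilde C$.
In the other charts we considered, the inverse image of $C$ lies in the
exceptional locus, so they do not meet $\widetilde C$.
This proves both claims.
\end{proof}

\section{Definition of $\cE'$}\label{definition}

By Proposition \ref{cartier}, Theorem \ref{main} is the case
$f=\varepsilon_1\circ\varepsilon_2\circ\varepsilon_3$ of the following result.

\begin{thm}\label{extend}
Let $X$ be an integral scheme, and let $f\colon X\to\bP_L$ be a morphism such
that the scheme $D=f^{-1}(C)$ is an effective Cartier divisor.
Then $\phi_L\circ f$ extends from $X\setminus D$ to a morphism $X\to\oSU$.
\end{thm}

We construct here the family that will induce this morphism.
Write $\cE=\cE_f$.
Proposition \ref{key}(a), applied to $f|_D$, gives an exact sequence
$$ 0\lto\cK\lto\cE|_{D\times C}\lto\cQ\lto0 $$
in which $\cQ$ is a destabilizing quotient.
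Both $\cQ$ and $\cK$ are flat over $D$.
Define
$$ \cE':=\ker(\cE\lto\cQ). $$
It agrees with $\cE$ over $X\setminus D$.

\begin{lem}\label{flat}
The sheaf $\cE'$ is flat over $X$.
For every $x\in D$ there is an exact sequence
\begin{equation}\label{fiber}
0\lto\cQ_x\lto\cE'_x\lto\cK_x\lto0.
\end{equation}
Its first map sends the image $\bar e\in\cQ_x$ of a local section $e$ of $\cE$
to the class of $te$, where $t$ is a chosen equation of $D$ near $x$.
\end{lem}

\begin{proof}
Let $A=\cO_{X,x}$.
A stalk $M$ of $\cQ$ over $x$ is flat over $A/tA$, and $t$ is not a
zero-divisor in $A$, so
$$ \Tor_2^A(M,-)=M\otimes_{A/tA}\Tor_2^A(A/tA,-)=0. $$
As $\cE$ is flat over $X$, it follows that $\cE'$ is flat too.
The inclusions $\cE'(-D)\subseteq\cE(-D)\subseteq\cE'$ give an exact sequence
\begin{equation}\label{onD}
0\lto\cQ\otimes\cO_X(-D)\lto\cE'|_{D\times C}\lto\cK\lto0.
\end{equation}
Since $\cK$ is flat over $D$, it stays exact on $\{x\}\times C$.
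Trivializing $\cO_X(-D)$ by $t$, we get (\ref{fiber}).
\end{proof}

\section{Relation between $\cE'$ and $\phi_L$}\label{relation}

\begin{pro}\label{nonsplit}
For every $x\in D$, the extension $(\ref{fiber})$ is non-split.
\end{pro}

\begin{proof}
We may assume that $X=\Spec A$ and that $D$ has equation $t\in A$.
Let $\fm\subseteq A$ be the ideal of $x$, and put $B=A/t\fm$.
The ideal $tB$ has square zero and is isomorphic to $A/\fm$.
So $\Spec B$ is a closed subscheme of $X$ with the same points as $D$, but
strictly larger.

Suppose that (\ref{fiber}) splits.
A retraction $\cE'_x\to\cQ_x$ gives a map $\rho\colon\cE'\to\cQ_x$ such that
$$ \rho(te)=\bar e\quad\text{for every local section $e$ of $\cE$.} $$
Put $\cQ^+=\cE/\ker\rho$.
Since $\rho(t\fm\cE)=0$, this is a quotient of $\cE|_{\Spec B\times C}$.
Since $\rho$ maps $t\cE$ onto $\cQ_x$, we have $\cE'=t\cE+\ker\rho$, and
therefore
$$ \cQ^+/t\cQ^+=\cE/\cE'=\cQ,\qquad t\cQ^+=\cE'/\ker\rho\simeq\cQ_x. $$
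Moreover, $tB\otimes_B\cQ^+\simeq\cQ^+/\fm\cQ^+=\cQ_x$.
Under these identifications, the multiplication map
$tB\otimes_B\cQ^+\to t\cQ^+$ is $\bar e\mapsto\rho(te)=\bar e$, so it is
bijective.
As $\cQ$ is flat over $B/tB$, (F2) shows that $\cQ^+$ is flat over $B$.

The fibers of $\cQ^+$ are those of $\cQ$, so $\cQ^+$ is a destabilizing
quotient over $\Spec B$.
By Proposition \ref{key}(a), $\Spec B$ is contained in $f^{-1}(C)=D$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{extend} and \ref{main}]
If $x\notin D$, then $\cE'_x=\cE_x$ is semi-stable by Proposition
\ref{key}(c).
Let $x\in D$.
The sheaf $\cQ_x$ has rank $1$ and degree $1$, and it is torsion-free by
Proposition \ref{key}(b).
The sheaf $\cK_x\subseteq\cE_x$ is torsion-free of rank $1$ and degree $d-1$.
By Proposition \ref{nonsplit} and Lemma \ref{degrees}, the torsion-free sheaf
$\cE'_x$ is semi-stable.

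The flat family $\cE'$ therefore defines a morphism $X\to\cU_C(2,d)$, which
equals $\phi_L\circ f$ on the dense open set $X\setminus D$.
Since $X$ is reduced, this morphism factors through $\oSU$.
This proves Theorem \ref{extend}, and with it Theorem \ref{main}.
\end{proof}

\section{Applications}\label{applications}

In the proof, the hypothesis that the singularities of $C$ are nodes was used
only in Section \ref{blowups}.
Elsewhere it was enough that $C$ be integral and $\om$ invertible.
Theorem \ref{extend} therefore has the following consequence.

\begin{cor}\label{gorenstein}
Let $C$ be an integral projective Gorenstein curve of arithmetic genus $\ge2$,
and let $L$ be a line bundle of degree $3$ or $4$.
Then $\phi_L$ extends to a morphism $\psi\colon\Bl_C\bP_L\to\oSU$.
\end{cor}

Let $C$ be nodal again.
By Proposition \ref{cartier} and the universal property of blowing up,
$\phi_{L,3}$ factors through $\psi$.
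As $C\subseteq\bP_L$ is a local complete intersection, it has a normal bundle
$\cN$, and the fiber of $\Bl_C\bP_L$ over $q\in C$ is the space of lines
$\bP(\cN|_q)$.
We can describe $\psi$ on all these fibers at once (compare
[Arc04, Theorem 7.1]).

\begin{cor}
For every $q\in C$, smooth or not, there is an injective linear map
$$ \cN|_q\lto\Ext^1_C(L\otimes\cI_q,\cI_q^*) $$
such that $\psi$ sends each point of $\bP(\cN|_q)$ to the middle term of the
corresponding extension.
\end{cor}

\begin{proof}
Take $X=\Bl_C\bP_L$, and let $\cQ$ be the pull-back of the quotient
constructed in Proposition \ref{key}(a) for $S=C$.
At every point over $q$, the fiber of $\cK$ is $L\otimes\cI_q$, and the fiber
of $\cQ$ is a fixed torsion-free sheaf $Q\supseteq\cO_C$ with
$Q/\cO_C\simeq\cO_C/\cI_q$.
Thus $Q\subseteq\cI_q^*$, and equality holds because $\cI_q^*/\cO_C$ has length
$1$ on a Gorenstein curve.

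Let $Y=\bP(\cN|_q)$.
Since $\cO_X(-D)|_Y=\cO_Y(1)$, the restriction of (\ref{onD}) to $Y\times C$
has a class in
$$ \Ext^1_{Y\times C}(L\otimes\cI_q,\cO_Y(1)\boxtimes\cI_q^*)=
(\cN|_q)^*\otimes\Ext^1_C(L\otimes\cI_q,\cI_q^*). $$
This class is the required linear map.
It is injective by Proposition \ref{nonsplit}.
\end{proof}

\end{document}
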